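\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{bthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Fc}{F_{\mathrm{Cliff}}}
\newcommand{\Fs}{F_{\mathrm{stab}}}

\begin{document}
\title{On Clifford testing with limited quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tester with enough quantum memory can decide with a constant number of queries whether an $n$-qubit unitary is a Clifford unitary or is far from every Clifford unitary. The complexity of this task without quantum memory has been open. We show that an adaptive single-copy experiment, with arbitrary auxiliary systems, needs $n-O(1)$ queries to distinguish a random Clifford unitary from the completely depolarizing channel, and that $n+O(1)$ queries give a constant advantage. We deduce that single-copy Clifford testing at infidelity $\varepsilon$ has query complexity $\Theta(n+1/\varepsilon)$. We also show that with $k\le n$ qubits of persistent quantum memory, used in any way, the complexity of inverse-free testing at fixed $\varepsilon$ is $\Theta(n-k+1)$.
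\end{abstract}

\maketitle

\section{Introduction}
The Clifford group underlies much of quantum error correction and benchmarking, and it is a basic question how many uses of a device are needed to check that it implements an element of this group. For an $n$-qubit unitary $U$ put
\[
\Fc(U)=\max_C\, 4^{-n}|\tr(C^\dagger U)|^2,
\]
where $C$ runs over the Clifford unitaries. An \emph{$\varepsilon$-tester} accepts every Clifford unitary, and rejects every $U$ with $\Fc(U)<1-\varepsilon$, in both cases with probability at least $2/3$. The first testers, due to Low \cite{Low} and Wang \cite{Wang}, query both $U$ and $U^\dagger$. Hinsche, Bao, van Dordrecht, Eisert, Bri\"et and Helsen \cite{HBD} showed that for fixed $\varepsilon$ a constant number of queries to $U$ alone is enough. Their tester keeps a large quantum register coherent between queries.

The paper \cite{HBD} also studies \emph{single-copy} testers, which measure everything after each query. For testers without an auxiliary system it proves an upper bound $\tilde O(n/\varepsilon^3)$ and a lower bound $\Omega(n^{1/4})$, and it lists the auxiliary-assisted case as open. An improvement of the auxiliary-free lower bound to $\sqrt{2n}-O(1)$ is reported in \cite[\S 10.30.33]{Senge}.

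The corresponding problem for stabilizer states is better understood. Hinsche and Helsen \cite{HH} proved a single-copy lower bound $\Omega(\sqrt n)$. Arunachalam and Schatzki \cite{AS} showed that the complexity with $k$ qubits of memory is $\Theta(n-k)$, and Bittel, Eisert, Gong, Mele and Schatzki \cite{BEG} refined this to $\Theta(n-k+1/\varepsilon)$. These lower bounds do not cover unitaries, where the tester chooses its inputs, may entangle them with a reference system, and may feed earlier outputs back into the device.

In this paper we settle the problem for unitaries. A \emph{$(k,\ell)$-algorithm} keeps $k$ qudits of prime dimension $p$ between queries, and may use $\ell\le k$ of them when it prepares the next input. Its classical memory, and its workspace during a query, are unlimited. Each query is made to one of $U,\bar U,U^T,U^\dagger$, and queries to $U$ are called \emph{forward}. Thus $k=0$ is the auxiliary-assisted single-copy model, and $\ell=k$ is the general model with $k$ qudits of memory. The precise definition is in section \ref{sec:model}. Our main result is the following.

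\begin{bthm}
Consider a $(k,\ell)$-algorithm making $t$ queries to an $n$-qudit oracle. Let $\Delta$ be the total variation distance between the distributions of its transcript when the oracle is a uniformly random Clifford unitary and when it is the completely depolarizing channel.
\begin{enumerate}
\item We have $\Delta\le 9\,p^{(t+k+\ell-n)/2}$.
\item If $p=2$ and all queries are forward, then for every $\ell\le k$ we have $\Delta\le c\,4^t\,2^{(k-n)/2}$, where $c$ is an absolute constant.
\item If $p=2$, $n\ge2$ and $0\le k\le n$, then some $(k,0)$-algorithm with $n-k+10$ forward queries has $\Delta\ge 1/4$.
\end{enumerate}
\end{bthm}

For qubits and $\ell=0$, parts (1) and (3) locate the threshold at $n-k$ up to an additive constant. In section \ref{sec:application} we deduce that single-copy Clifford testing has query complexity $\Theta(n+1/\varepsilon)$, with or without auxiliary systems, and that with $k$ qubits of memory and forward queries the complexity at fixed $\varepsilon$ is $\Theta(n-k+1)$. Part (1) is new also for states: a stabilizer tester needs at least $n-k-11$ copies, whereas the estimate of \cite{AS} becomes trivial at about $(n-k)/3$ copies.

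We replace the queries by the depolarizing channel one at a time, starting from the first. This order, and the use of cosets in the stochastic orthogonal group in section \ref{sec:feedback}, come from \cite{AS}. The main new step is Proposition \ref{prop:persist}: under queries made with little memory, a ``cuspidal'' function on the Clifford group stays almost cuspidal while its degree grows. The effect of the first query then becomes an inner product between a polynomial of degree $t-1$ and an almost cuspidal function of degree $t+1$, and so it is small. The cuspidal subspaces are the complements of the CSS code spaces studied by Montealegre-Mora and Gross \cite{MG}, in connection with the notion of rank of Gurevich and Howe \cite{GH}. The idea of following a purified oracle through the queries is familiar from Zhandry's work \cite{Zhandry}.

We do not know whether the threshold is still $n-k-O(1)$ when $\ell=k$, nor whether part (2) holds with inverse queries.

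\section{Background and main definitions}
Let $d=p^n$ and let $H$ be the Hilbert space with orthonormal basis $\ket{x}$, $x\in\F_p^n$. The Clifford group $G$ is the normalizer in $U(H)$ of the Pauli group, all phases included. It is compact and is closed under complex conjugation and transposition. We write $\E$ for the average over $C\in G$. Operators are normed by the Hilbert--Schmidt norm unless stated otherwise.

The group $G$ is a unitary $2$-design. Hence for $f(C)=\tr(AC)$ we have $\E|f|^2=\|A\|^2/d$ and
\begin{equation}\label{eq:fourth}
\E|f|^4=\frac{2\left(\|A\|^4-\|A^\dagger A\|^2/d\right)}{d^2-1}\le 2\left(\E|f|^2\right)^2,
\end{equation}
where we used $\|A^\dagger A\|^2\ge\|A\|^4/d$.

\subsection{Algorithms with limited memory}\label{sec:model}
The memory of a $(k,\ell)$-algorithm is a space $M=M_0\otimes M_1$ with $\dim M=p^k$ and $\dim M_1=p^\ell$. It starts in a pure state. In each round the algorithm applies an isometry
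\[
J=\sum_a\ket{a}\otimes J_a\colon M\to H\otimes\mathcal K,
\]
which is the tensor product of an isometry defined on $M_1$ and the identity of $M_0$. Here $\mathcal K$ is any finite-dimensional space. The algorithm then applies the oracle to $H$, and finally an instrument with Kraus operators $K_y\colon H\otimes\mathcal K\to M$, where $\sum_yK_y^\dagger K_y=1$. A round with a forward query thus acts on $M$ by
\[
L_y(U)=K_y(U\otimes 1)J .
\]
The isometry, the instrument and the type of the query may depend on all earlier outcomes. The \emph{transcript} is the sequence of outcomes, and the output is a function of it.

No generality is lost by this form. Channels can be dilated, Kraus indices can be added to the transcript, a final measurement can be included in the last instrument, and mixed initial states and randomness are handled by convexity.

The operator $\sum_aJ_aJ_a^\dagger$ is the tensor product of $1_{M_0}$ and a positive operator of trace $p^\ell$. Therefore, for any vectors $m_a\in M$,
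\begin{equation}\label{eq:J}
\Big\|\sum_aJ_am_a\Big\|^2\le p^\ell\sum_a\|m_a\|^2 .
\end{equation}

\subsection{Self-dual codes and invariants of the Clifford group}
For a word $w\in\{+,-\}^r$ of length $|w|=r$, let $H_w$ be the space $H^{\otimes r}$ with $C\in G$ acting as $C^{w_1}\otimes\dots\otimes C^{w_r}$, where $C^+=C$ and $C^-=\bar C$. On $\F_p^r$ we define
\[
\beta(u,v)=\sum_jw_ju_jv_j\in\F_p,\qquad q(u)=\sum_jw_ju_j^2 ,
\]
where $q$ is taken modulo $p$ for odd $p$, and modulo $4$ for $p=2$. A \emph{code of type $w$} is a subspace $T\subset\F_p^r$ of dimension $r/2$ which contains $\one=(1,\dots,1)$ and on which $q$ vanishes. Such a code is self-dual with respect to $\beta$. Let $\chi_T\in H_w$ be the indicator function of $T\otimes\F_p^n\subset(\F_p^n)^r$.

We use the theorem of Gross, Nezami and Walter \cite[Theorem 4.3]{GNW}: \emph{if $w$ has $s$ signs of each kind and $n\ge s-1$, then the $\chi_T$ form a basis of the $G$-invariants of $H_w$.} If the numbers of signs differ, the scalars in $G$ show that there are no non-zero invariants. So for $|w|,|w'|\le n$ the space $\mathrm{Hom}_G(H_{w'},H_w)$ is spanned by the operators $R(T)$ with matrix $\chi_T$, where $T$ has type $(w,-w')$.

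\subsection{Cuspidal vectors}
Let $|w|=r\le n$. We call $u\in\F_p^r\setminus\{0\}$ \emph{isotropic} if $q(u)=0$ and $\beta(u,\one)=0$. For $a,b\in\F_p^n$ and $\zeta=e^{2\pi i/p}$ put
\[
X_u(a)\ket{(x_j)_j}=\ket{(x_j+u_ja)_j},\qquad Z_u(b)\ket{(x_j)_j}=\zeta^{\,b\cdot\sum_jw_ju_jx_j}\ket{(x_j)_j}.
\]
The operators $X_u(a)$ and $Z_v(b)$ commute up to the factor $\zeta^{\beta(u,v)\,a\cdot b}$. Hence for isotropic $u$,
\[
\Pi_u=d^{-2}\sum_{a,b}X_u(a)Z_u(b)
\]
is an orthogonal projector which depends only on the line through $u$. It equals $d^{-1}R(T)$ for the code $T=\{(x+\lambda u,x):\beta(x,u)=0,\ \lambda\in\F_p\}$. So it is a real matrix and commutes with $G$.

\begin{defn}
The \emph{cuspidal subspace} $H_w^0\subset H_w$ is the intersection of the kernels of all the $\Pi_u$, and $P_w$ is the orthogonal projector onto it. We denote by $\mathcal P_w$ and $\mathcal S_w$ the subspaces of $L^2(G)$ spanned by the matrix coefficients of $H_w$ and of $H_w^0$, respectively.
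\end{defn}

For example, if $w=(+,-)$ then the only isotropic line is spanned by $(1,1)$, and $H_w^0$ is the orthogonal complement of the invariant vector. Thus $\mathcal S_{(+,-)}$ consists of the elements of $\mathcal P_{(+,-)}$ of mean zero.

\begin{lem}\label{lem:orth}
If $|w'|<|w|\le n$, then $\mathcal S_w$ is orthogonal to $\mathcal P_{w'}$.
\end{lem}
\begin{proof}
A code $T$ of type $(w,-w')$ has dimension greater than $|w'|$, so it contains a non-zero vector $(u,0)$. The vector $u$ is isotropic. Since $T$ is invariant under translation by $(u,0)$ and is orthogonal to $(u,0)$, we have $\Pi_uR(T)=R(T)$, and so $P_wR(T)=0$. It follows that $\mathrm{Hom}_G(H_{w'},H^0_w)=0$, and we conclude by Schur orthogonality.
\end{proof}

\begin{lem}\label{lem:gap}
Let $|w|\le n$ and $N=\sum_u\Pi_u$, the sum being over isotropic lines. Then $1-P_w\le 2N$.
\end{lem}
\begin{proof}
We use a spectral gap argument of Fannes, Nachtergaele and Werner \cite{FNW}. If $\beta(u,v)=0$, then $\Pi_u$ and $\Pi_v$ commute and $\Pi_u\Pi_v\ge0$. If $\beta(u,v)\ne0$, then $\Pi_uX_v(a)Z_v(b)\Pi_u=0$ for $(a,b)\neq(0,0)$. In this case $\Pi_u\Pi_v\Pi_u=d^{-2}\Pi_u$, so $\Pi_u\Pi_v$ has operator norm $1/d$. In both cases
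\[
\Pi_u\Pi_v+\Pi_v\Pi_u\ge-d^{-1}(\Pi_u+\Pi_v).
\]
There are at most $p^{|w|-1}\le d/2$ isotropic lines. Summing over pairs gives $N^2\ge N/2$. So the non-zero eigenvalues of $N$ are at least $1/2$, and $\ker N=H_w^0$.
\end{proof}

The next lemma says that a system prepared from a small memory can be adjoined to a cuspidal vector at little cost.

\begin{lem}\label{lem:adjoin}
Let $ws$ be the word $w$ followed by a sign $s$, and let $r=|ws|\le n$. Let $\psi\in H_w^0\otimes M$, let $J$ be as in section \ref{sec:model}, and put $\varphi=(1\otimes J)\psi\in H_{ws}\otimes\mathcal K$. Then
\[
\|(1-P_{ws})\varphi\|^2\le 2\,p^{\,r-2+\ell-n}\|\psi\|^2 .
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:gap} it is enough to bound $\sum_u\|\Pi_u\varphi\|^2$. The lines with $u_r=0$ contribute nothing, because $\psi$ is cuspidal. Each of the others is spanned by a vector $u=(u',1)$, and the condition $\beta(u,\one)=0$ leaves at most $p^{r-2}$ of these.

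For such $u$ we have $\beta(u',u')=-s\ne0$. So every $x'\in(\F_p^n)^{r-1}$ is uniquely of the form $u'\otimes z+x''$ with $z\in\F_p^n$ and $x''\in u'^\perp\otimes\F_p^n$. In these coordinates $\Pi_u$ is the identity on $x''$, tensored with the projector onto $d^{-1/2}\sum_a\ket{a,a}$ in the variables $(z,x_r)$. Write $\psi=\sum_a\ket{z=a}\otimes\psi_a$. By \eqref{eq:J},
\[
\|\Pi_u\varphi\|^2=d^{-1}\Big\|\sum_aJ_a\psi_a\Big\|^2\le p^{\ell-n}\|\psi\|^2.\qedhere
\]
\end{proof}

The lemma clearly remains true if $\psi$ has a further tensor factor on which nothing acts.

\section{Comparison with the depolarizing channel}
In this section we prove the Theorem. For a given algorithm let $\mu_j$ be the distribution of the transcript when the first $j$ queries are answered by the completely depolarizing channel and the remaining ones by a single random $C\in G$. Then $\Delta=\frac12\|\mu_0-\mu_t\|_1$. Most of the work lies in estimating $\|\mu_0-\mu_1\|_1$.

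\subsection{Persistence of cuspidality}
We give queries to $U$ and $U^T$ the sign $+$, and queries to $\bar U$ and $U^\dagger$ the sign $-$. For a transcript $y$ of several rounds, let $w(y)$ be the word of the signs of its queries, and let $L_y(C)$ be the product of the operators of its rounds. The matrix entries of $L_y$ belong to $\mathcal P_{w(y)}$.

\begin{prop}\label{prop:persist}
Let $\psi\in\mathcal S_w\otimes M$, viewed as a function $G\to M$, and let $y$ run over the transcripts of $j$ rounds of a $(k,\ell)$-algorithm, where $|w|+j\le n$. Then
\[
\Big(\sum_y\operatorname{dist}\big(L_y\psi,\ \mathcal S_{w\,w(y)}\otimes M\big)^2\Big)^{1/2}\le\|\psi\|\sum_{r=|w|+1}^{|w|+j}\big(2\,p^{\,r-2+\ell-n}\big)^{1/2},
\]
where $L_y\psi$ is the pointwise product and distances are taken in $L^2(G)\otimes M$.
\end{prop}
\begin{proof}
A round maps $L^2(G)\otimes M$ isometrically into a direct sum of copies of this space. By the triangle inequality we may therefore assume $j=1$. The substitution $C\mapsto C^T$ preserves the Haar measure, and it preserves each $\mathcal S_w$ because $P_w$ is a real symmetric matrix. So we may also assume that the query is to $C^s$ with $s\in\{+,-\}$.

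Put $\varphi=(1\otimes J)\psi$. The instrument is an isometry which does not depend on $C$. So it suffices to bound the distance of the function $C\mapsto C^s\varphi(C)$ from $\mathcal S_{ws}\otimes H\otimes\mathcal K$.

Let $\rho$ be the right regular representation of $G$. In any unitary representation of $G$, let $\Theta$ be the projector onto the isotypic components of those irreducible representations which do not occur in $H^0_{ws}$. For $\rho$ the kernel of $\Theta$ is $\mathcal S_{ws}$, by the Peter--Weyl theorem. Multiplication by $C^s$ is a unitary operator on $L^2(G)\otimes H$ which carries the action $h\mapsto\rho(h)\otimes h^s$ to the action $h\mapsto\rho(h)\otimes1$. Hence the distance in question is $\|\Theta\varphi\|$, with $\Theta$ taken for the first action.

The representation $\mathcal S_w$ embeds isometrically and equivariantly in a direct sum of copies of $H^0_w$. On $H_{ws}$ we have $\Theta\le1-P_{ws}$, since $\Theta$ vanishes on $H^0_{ws}$. The claim now follows from Lemma \ref{lem:adjoin}.
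\end{proof}

\subsection{Removing the first query}

\begin{prop}\label{prop:first}
For a $(k,\ell)$-algorithm with $1\le t<n$ queries,
\[
\|\mu_0-\mu_1\|_1\le\frac{2}{\sqrt p-1}\,p^{(t+k+\ell-n)/2}.
\]
\end{prop}
\begin{proof}
Write a transcript as $(z,y)$, where $z$ is the first outcome. Let $m_z(C)\in M$ be the unnormalized state of the memory after the first round. It is linear in $C$ or in $\bar C$. If the first query is depolarized, the state is instead $\sigma_z=\E\,m_zm_z^\dagger$. We have $\sum_z\tr\sigma_z=1$, and $m_z(C)$ always lies in the range of $\sigma_z$. Inverting $\sigma_z$ on its range, put
\[
g_z(C)=\big(m_z(C)m_z(C)^\dagger-\sigma_z\big)\sigma_z^{-1/2}.
\]
The entries of $g_z$ lie in $\mathcal P_{(+,-)}$ and have mean zero, so they lie in $\mathcal S_{(+,-)}$. Subtracting the mean does not increase the $L^2$-norm. So the Cauchy--Schwarz inequality and \eqref{eq:fourth}, applied to pairs of coordinates, give
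\[
\E\|g_z\|^2\le\E\,\|m_z\|^2\|\sigma_z^{-1/2}m_z\|^2\le2\,\E\|m_z\|^2\;\E\|\sigma_z^{-1/2}m_z\|^2\le 2p^k\tr\sigma_z .
\]

Let $L_y$ describe the remaining $t-1$ rounds, given $z$. Then
\[
\mu_0(z,y)-\mu_1(z,y)=\E\tr\big(L_y(m_zm_z^\dagger-\sigma_z)L_y^\dagger\big)=\big\langle L_y\sigma_z^{1/2},\,L_yg_z\big\rangle ,
\]
the inner product being that of $L^2(G)\otimes\mathrm{End}(M)$. The entries of $L_y\sigma_z^{1/2}$ lie in $\mathcal P_{w(y)}$. By Lemma \ref{lem:orth} they are orthogonal to $\mathcal S_{(+,-)w(y)}$, so only the component of $L_yg_z$ orthogonal to this space contributes. Moreover $\sum_y\|L_y\sigma_z^{1/2}\|^2=\tr\sigma_z$. We apply the Cauchy--Schwarz inequality in $y$, and Proposition \ref{prop:persist} to each column of $g_z$, and obtain
\[
\sum_y|\mu_0(z,y)-\mu_1(z,y)|\le(2p^k)^{1/2}\,\tr\sigma_z\sum_{r=3}^{t+1}\big(2\,p^{\,r-2+\ell-n}\big)^{1/2}.
\]
It remains to sum the geometric series and to sum over $z$.
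\end{proof}

\subsection{The case $\ell=k$}\label{sec:feedback}
For $\ell=k$, Proposition \ref{prop:first} says nothing once $k\ge n/2$. In this subsection we take $p=2$, put $\theta=2^{(k-n)/2}$, and prove the following.

\begin{prop}\label{prop:feedback}
For a $(k,k)$-algorithm with $t\ge1$ forward queries, $\|\mu_0-\mu_1\|_1=O(4^t\theta)$, with an absolute implied constant.
\end{prop}

We may assume that $4^t\theta\le1/10$. Then $t\le n$, and $\eta:=2\cdot4^t/d$ satisfies $\eta\le\theta/5$ and $t\eta\le1/50$.

We first describe the Clifford average on cuspidal vectors. Let $O_r$ be the group of invertible linear maps of $\F_2^r$ which preserve the Hamming weight modulo $4$. Its elements are orthogonal and fix $\one$. It acts on $H^{\otimes r}$ by $R(g)\ket{x}=\ket{gx}$. Let $P$ be the cuspidal projector for the word $(+,\dots,+)$ of length $r$.

Consider $r$ \emph{slots} $A_i\otimes B_i$ with $A_i=B_i=H$. On their tensor product put $\hat g=R(g)\otimes R(g)$ and $\hat P=P\otimes P$, the first factor acting on the $A_i$ and the second on the $B_i$. The \emph{Choi matrix} of a linear map $\mathcal X$ on $\mathrm{End}(H^{\otimes r})$ is the operator on the slots with entries $d^r\bra{b}\mathcal X(\ket{a}\bra{a'})\ket{b'}$ in position $(ab,a'b')$.

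Let $\Gamma$ be the Choi matrix of the twirl $X\mapsto\E\,C^{\otimes r}X(C^{\otimes r})^\dagger$. The twirl is the sum of its restrictions $\mathcal X_\pi$ to the isotypic components of $H^{\otimes r}$. So $\Gamma=\sum_\pi\Gamma_\pi$ with $\Gamma_\pi\ge0$. Let $\Gamma^0\le\Gamma$ be the part of this sum where $\pi$ occurs in the cuspidal subspace.

The next lemma is a finite doubling argument: in a sum over self-dual codes the degenerate terms vanish on cuspidal vectors, and a group average remains. For the structure of the cuspidal subspace compare \cite{MG}, and for an identity of this kind for weight enumerators see \cite{BM}.

\begin{lem}\label{lem:doubling}
For $r\le t$, the cuspidal subspace is a sum of full isotypic components, $\hat P\Gamma\hat P=\Gamma^0$, the projector $\hat P$ commutes with every $\hat g$, and
\[
(1-\eta)\Gamma^0\le\hat P\sum_{g\in O_r}\hat g\le(1+\eta)\Gamma^0 .
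\]
\end{lem}
\begin{proof}
The commutant of $G$ on $H^{\otimes r}$ is spanned by the $R(T)$. By self-duality, $T$ meets the two summands of $\F_2^r\oplus\F_2^r$ in subspaces of equal dimension. If they are non-zero, then $PR(T)=R(T)P=0$, as in Lemma \ref{lem:orth}. Otherwise $T$ is the graph of some $g\in O_r$, and $R(T)=R(g)$ commutes with $P$ because conjugation by it permutes the $\Pi_u$. Hence $P$ is central in the commutant. As $P$ is real, the first three claims follow.

We also see that the cuspidal subspace is $\bigoplus_\pi\pi\otimes\tau_\pi$, where the $\tau_\pi$ are pairwise inequivalent irreducible representations of $O_r$. Let $\mathcal Y(X)=d^{-r}\sum_TR(T)\tr(R(T)^\dagger X)$. By Schur orthogonality for $O_r$,
\[
P\,\mathcal Y(PXP)\,P=d^{-r}\sum_{g\in O_r}PR(g)\tr\big(PR(g)^\dagger X\big)=\sum_{\pi\ \mathrm{cuspidal}}\gamma_\pi\mathcal X_\pi(X)
\]
for certain scalars $\gamma_\pi$. Passing to Choi matrices gives $\hat P\sum_g\hat g=\sum_\pi\gamma_\pi\Gamma_\pi$.

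The number $\gamma_\pi$ is the Rayleigh quotient of $\mathcal Y$ at the isotypic projector of $\pi$, which lies in the span of the $R(T)$. So it lies between the extreme eigenvalues of the Gram matrix
\[
d^{-r}\tr\big(R(S)^\dagger R(T)\big)=d^{\dim(S\cap T)-r}.
\]
If $S$ is spanned by $S\cap T$ and $v_1,\dots,v_j$, then $S\cap T=T\cap\{v_1,\dots,v_j\}^\perp$ by self-duality. Thus for fixed $T$ at most $4^{rj}$ codes $S$ have $\dim(S\cap T)=r-j$. The off-diagonal row sums of the Gram matrix are therefore at most $\sum_{j\ge1}(4^r/d)^j\le\eta$, and $|\gamma_\pi-1|\le\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:feedback}]
\emph{Step 1: purification.} Let $\Omega_i$ be the isometry which performs round $i$ by storing the input of the oracle in $A_i$ and returning half of a maximally entangled pair, whose other half is $B_i$. On the memory it is given by
\[
m\mapsto\bigoplus_y\ d^{-1/2}\sum_{a,b}K_y(\ket{b}\otimes J_am)\otimes\ket{a,b},
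\]
and it acts trivially on earlier slots. Let $\Phi_i$ be the unit vector obtained after $i$ rounds. It has one component $\Phi_{i,y}$ for each transcript $y$ of length $i$.

Write $\Gamma$, $\Gamma^0$, $\hat P$ for the operators above on slots $1,\dots,t$, and $\Gamma_i'$, $\hat P'_i$ for those on slots $2,\dots,i$. Then
\[
\mu_0(y)=\langle\Phi_{t,y},\Gamma\Phi_{t,y}\rangle,\qquad\mu_1(y)=\langle\Phi_{t,y},\Gamma_t'\Phi_{t,y}\rangle .
\]
Given the first outcome, the reduced state of $\Phi_1$ on slot $1$ has rank at most $2^k$. Let $\Lambda$ be the projector onto its support; it depends on the first outcome and acts on slot $1$. Then $\Lambda\Phi_i=\Phi_i$ for all $i$.

\emph{Step 2: symmetrization.} Let $O_i'\cong O_{i-1}$ be the stabilizer of $e_1$ in $O_i$, and let $\nu_i=[O_i':O_{i-1}']\le2^i$. Put
\[
S_i=\frac1{|O_i'|}\sum_{g\in O_i'}\hat g,\qquad Q_i=S_i\hat P_i',\qquad\Psi_i=|O_i'|^{1/2}Q_i\Phi_i,\qquad V_i=\nu_i^{1/2}Q_i\Omega_i .
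\]
The projectors $Q_i$ commute with $\Lambda$ and satisfy $Q_i=Q_iQ_{i-1}$. So $\Psi_i=V_i\Psi_{i-1}$. Since a round with a unitary oracle is an isometry, $\Omega_i^\dagger\Gamma_i'\Omega_i=\Gamma'_{i-1}$. Together with Lemma \ref{lem:doubling} this gives
\begin{equation}\label{eq:norms}
\|\Psi_i\|^2\le1+\eta,\qquad\|\Psi_{t,y}\|^2\le(1+\eta)\mu_1(y),\qquad\|V_ix\|^2\le\frac{1+\eta}{1-\eta}\|x\|^2\ \text{ if }Q_{i-1}x=x .
\end{equation}
Lemma \ref{lem:adjoin}, applied to $A_i$ with $\ell=k$ and to $B_i$ with $\ell=0$, gives
\begin{equation}\label{eq:defect}
\|(1-\hat P_i')\Omega_i\Psi_{i-1}\|=O(2^{i/2}\theta).
\end{equation}

\emph{Step 3: cosets.} Let $\mathcal V_i\subset\F_2^i$ be the $O_i$-orbit of $e_1$, so that $\mathcal V_1\subset\mathcal V_2\subset\cdots$. For $v\in\mathcal V_i\setminus\mathcal V_{i-1}$ fix $g_v\in O_i$ with $g_v^{-1}e_1=v$. We claim that
\begin{equation}\label{eq:new}
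\|\Lambda\hat g_v\Omega_i\Psi_{i-1}\|=O(2^{i/2}\theta).
\end{equation}

Every vector of $\mathcal V_j$ has weight $1$ modulo $4$. Conversely, a vector $v\in\F_2^j$ of such weight with a zero coordinate lies in $\mathcal V_j$. Indeed, after a permutation $v_1=0$. Then $h=v+e_1$ has weight $2$ modulo $4$, and $x\mapsto x+(x\cdot h)h$ is an element of $O_j$ which sends $e_1$ to $v$. It follows that $v\in\mathcal V_i\setminus\mathcal V_{i-1}$ either has $v_i=1$, or equals $(1,\dots,1,0)$ with $i\ge6$.

The left side of \eqref{eq:new} is $\|\Lambda_v\Omega_i\Psi_{i-1}\|$, where $\Lambda_v=\hat g_v^{-1}\Lambda\hat g_v$. Expand $\Lambda$ in operators $W\otimes W'$, with $W,W'$ Pauli operators of the form $X^aZ^b$. Conjugation replaces each $W\otimes W'$ by the product of its copies on the slots in the support of $v$.

Suppose that $v_i=1$. In the vector $\Omega_i\Psi_{i-1}$ the register $B_i$ is maximally mixed and is independent of the first outcome and of the other slot registers. So only the terms with $W'=1$ contribute to the expectation of $\Lambda_v$. Their sum is conjugate to $d^{-1}(\tr_{B_1}\Lambda)\otimes1$, which is at most $2^k/d=\theta^2$. Hence $\|\Lambda_v\Omega_i\Psi_{i-1}\|\le\theta\|\Psi_{i-1}\|$.

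Suppose that $v=(1,\dots,1,0)$. Then $\Lambda_v$ commutes with $\Omega_i$. It also commutes with $Q_{i-1}$, because the Pauli operators belong to $G$. The preceding argument, applied to $B_{i-1}$, gives
\[
\|\Lambda_v\Omega_i\Psi_{i-1}\|\le\nu_{i-1}^{1/2}\|\Lambda_v\Omega_{i-1}\Psi_{i-2}\|\le2^{i/2}\theta\|\Psi_{i-2}\| .
\]
This proves \eqref{eq:new}.

\emph{Step 4: the error term.} Put $Y_i=\sum_{v\in\mathcal V_i\setminus\{e_1\}}\hat g_v$ and $D_i=\Lambda Q_iY_i\Psi_i$. The identity and the $g_v$ represent the cosets $O_i'\backslash O_i$, so
\begin{equation}\label{eq:cosets}
\sum_{g\in O_i}\hat g=|O_i'|\,S_i(1+Y_i).
\end{equation}
In particular $S_iY_iS_i=S_iY_i$. Hence $D_i=\nu_i^{1/2}Q_i\Lambda Y_i\hat P_i'\Omega_i\Psi_{i-1}$, that is,
\[
D_i=V_iD_{i-1}+\nu_i^{1/2}Q_i\Lambda\big((Y_i-Y_{i-1})-Y_i(1-\hat P_i')\big)\Omega_i\Psi_{i-1}.
\]
The operator $Y_i$ is a sum of at most $2^i$ unitaries. By \eqref{eq:defect} and \eqref{eq:new} the second term has norm $O(4^i\theta)$. Since $D_1=0$ and $t\eta\le1/50$, it follows from \eqref{eq:norms} that $\|D_t\|=O(4^t\theta)$.

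\emph{Step 5: conclusion.} The number $\delta(y)=\langle\Phi_{t,y},(\Gamma-\Gamma^0)\Phi_{t,y}\rangle$ is the squared distance of the final memory vector, as a function of $C$, from $\mathcal S_{(+,\dots,+)}\otimes M$. Proposition \ref{prop:persist} for the empty word gives $\sum_y\delta(y)=O(2^t\theta^2)$.

Let $\Sigma=\sum_{g\in O_t}\hat g$. It is positive and commutes with $\hat P$, and $\hat P\le\hat P_t'$. Hence $\hat P\Sigma\le\hat P_t'\Sigma\hat P_t'$. By Lemma \ref{lem:doubling}, \eqref{eq:cosets} and $\Lambda\Psi_t=\Psi_t$,
\[
(1-\eta)\big(\mu_0(y)-\delta(y)\big)\le\langle\Phi_{t,y},\hat P_t'\Sigma\hat P_t'\Phi_{t,y}\rangle=\|\Psi_{t,y}\|^2+\langle\Psi_{t,y},D_{t,y}\rangle .
\]
Using \eqref{eq:norms} and the Cauchy--Schwarz inequality we obtain
\[
\tfrac12\|\mu_0-\mu_1\|_1=\sum_y\max\{\mu_0(y)-\mu_1(y),0\}=O\big(2^t\theta^2+\eta+\|D_t\|\big)=O(4^t\theta).\qedhere
\]
\end{proof}

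\subsection{Proof of the Theorem}
Suppose that the first $j$ queries are depolarized, and condition on their outcomes. The memory is then a mixture of pure states which do not depend on $C$, and what remains is a $(k,\ell)$-algorithm with $t-j$ queries. So Propositions \ref{prop:first} and \ref{prop:feedback} bound $\|\mu_j-\mu_{j+1}\|_1$, with $t-j$ in place of $t$. Summing over $j$ gives part (2). For $t<n$ it also gives
\[
\Delta\le\frac{\sqrt p}{(\sqrt p-1)^2}\,p^{(t+k+\ell-n)/2}\le9\,p^{(t+k+\ell-n)/2},
\]
and for $t\ge n$ part (1) is trivial.

For part (3) we use partial Bell sampling, as in \cite{AS}. Every input is $\ket{0}$, so a Clifford oracle returns copies of a stabilizer state. Let $L\subset\F_2^{2n}$ be the Lagrangian subspace of the Pauli operators which stabilize it up to sign. The sum of the outcomes of Bell measurements on two pairs of copies is a uniformly random $x\in L$ (see \cite{Mon}).

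Let $\mathcal Z\subset\F_2^{2n}$ consist of the $Z$-type operators on the last $n-k$ qubits. To learn $x$ modulo $\mathcal Z$ it suffices to Bell-measure the first $k$ qubits of each pair and to measure the others in the computational basis. This takes four queries and $k$ qubits of memory. Choose $x'\in x+\mathcal Z$ uniformly, and let $I$ be the isotropic subspace spanned by $x'$ and $\mathcal Z\cap x'^\perp$. Measure the commuting operators in $I$ on $n-k+6$ further copies. Accept if some non-zero element of $I$ has the same eigenvalue on all of them.

For a Clifford oracle, $x\ne0$ with probability at least $3/4$. Given $x$, the element $x+x'\in\mathcal Z$ commutes with $x$, and hence with $x'$, with probability at least $1/2$. In that case $x\in I$. So we accept with probability at least $3/8$. For the depolarizing channel we accept with probability at most $2^{n-k+1}\cdot2^{-(n-k+5)}=1/16$. Hence $\Delta\ge1/4$. \qed

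\section{Application of the main theorem to Clifford testing}\label{sec:application}
We first record a lower bound which holds for every Clifford-invariant property.

\begin{cor}\label{cor:orbits}
Let $V,V'$ be $n$-qudit unitaries, and let $C\in G$ be random. Suppose that the acceptance probabilities of a $t$-query $(k,\ell)$-algorithm on $CV$ and on $CV'$ differ by at least $1/3$. Then $t\ge n-k-\ell-11$. If $p=2$ and all queries are forward, then also $t\ge(n-k)/4-O(1)$.
\end{cor}
\begin{proof}
For each type of query, the fixed unitary can be absorbed into $J$ or into the instrument without changing $k$ or $\ell$. This does not affect the run with the depolarizing channel. By the triangle inequality and part (1) of the Theorem, $18\,p^{(t+k+\ell-n)/2}\ge1/3$. Since $2\log_254<12$, the first claim follows. The second follows in the same way from part (2).
\end{proof}

By averaging, the same holds if $V'$ is Haar random. Taking all inputs equal to $\ket0$, we also see that $n-k-11$ copies are needed to distinguish any two Clifford orbits of pure states, in every prime dimension.

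\begin{cor}
Let $p=2$, let $n$ be larger than a suitable absolute constant, and let $0\le k\le n$ and $0<\varepsilon\le1/16$.
\begin{enumerate}
\item The least number of queries of an $\varepsilon$-tester which is a $(k,0)$-algorithm is $\Theta(n-k+1/\varepsilon)$. The upper bound needs only forward queries on unentangled inputs. In particular, single-copy Clifford testing has query complexity $\Theta(n+1/\varepsilon)$, with or without auxiliary systems.
\item For fixed $\varepsilon$, the least number of queries of an $\varepsilon$-tester which is a $(k,k)$-algorithm with forward queries is $\Theta(n-k+1)$.
\end{enumerate}
\end{cor}

Let $\Fs(\phi)$ be the largest squared overlap of a pure state $\phi$ with a stabilizer state. We will use three known results.
\begin{enumerate}
\item[(a)] The angle $\arccos|\langle\phi,\phi'\rangle|$ between distinct stabilizer states is at least $\pi/4$ \cite{AG}. So a stabilizer state within angle $\pi/8$ of a given state is a closest one.
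\item[(b)] With $k$ qubits of memory, $O(n-k+1/\varepsilon)$ copies suffice to distinguish $\Fs(\phi)=1$ from $\Fs(\phi)\le1-\varepsilon$ with probability $2/3$ \cite[Theorem V.1]{BEG}.
\item[(c)] Let $f$ be the value of $\Fs$ at the Choi state of $U$. If $f>1/2$ then $f=\Fc(U)$. For a uniformly random stabilizer state $\phi$ one has $\E\,\Fs(U\phi)\le\big(f/8+7/8+O(2^{-n})\big)^{1/4}$. Both facts are proved in \cite{HBD}; see section 1.2 there.
\end{enumerate}

\begin{proof}
We begin with the lower bounds. Let $V=e^{i\alpha Z}\otimes1$, where $\sin^2\alpha=2\varepsilon$ and $0<\alpha<\pi/8$. Choi states of Clifford unitaries are stabilizer states, so (a) gives $\Fc(CV)=\Fc(V)=1-2\varepsilon$ for all $C\in G$. Corollary \ref{cor:orbits} with $V'=1$ gives $t\ge n-k-11$ in case (1) and $t\ge(n-k)/4-O(1)$ in case (2). Of course $t\ge1$.

If $\ell=0$, each input is a fresh state determined by the transcript, and its images under $1$ and $V^{\pm1}$ have overlap at least $\cos\alpha$. Consider the root fidelity between the two states of the transcript and the memory. It is additive over transcripts, multiplicative under tensor products and monotone under instruments. After $t$ queries it is therefore at least $\cos^t\alpha$. The trace distance must be at least $1/3$, so $1/9\le1-\cos^{2t}\alpha\le2\varepsilon t$. This completes the lower bounds.

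For the upper bounds we claim that there is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:far}
\Pr_\phi\big[\Fs(U\phi)\le1-c_0\varepsilon\big]\ge c_0\qquad\text{whenever }\gamma:=1-\Fc(U)>\varepsilon .
\end{equation}
If $\gamma\ge10^{-3}$, then (c) bounds $\E\,\Fs(U\phi)$ away from $1$ for large $n$, and \eqref{eq:far} follows.

Let $\gamma<10^{-3}$. Choose $C\in G$ with $\tr(C^\dagger U)=d\sqrt{1-\gamma}$, and put $B=C^\dagger U-\sqrt{1-\gamma}\cdot 1$. Then $\tr B=0$ and $\|B\|^2=d\gamma$. Consider
\[
\xi=1-|\langle C\phi,U\phi\rangle|^2=\|B\phi\|^2-|\langle\phi,B\phi\rangle|^2 .
\]
The stabilizer states form a $2$-design, so
\[
\E\,\xi=\frac{\gamma d}{d+1},\qquad\E\,\xi^2\le\E\|B\phi\|^4\le\frac{2\gamma^2d}{d+1}.
\]
The Paley--Zygmund inequality gives $\Pr[\xi>\gamma/3]\ge1/12$, and Markov's inequality gives $\Pr[\xi>1/8]\le8\gamma$. Hence $\gamma/3<\xi\le1/8$ with probability at least $1/14$. In that event $\Fs(U\phi)=1-\xi$ by (a). This proves \eqref{eq:far}.

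The tester now draws $O(1/c_0)$ random stabilizer states $\phi$. For each of them it runs the tester of (b) on copies of $U\phi$ with parameter $c_0\varepsilon$, repeated a constant number of times to make its error small. It accepts if all these tests accept. By \eqref{eq:far} this is an $\varepsilon$-tester, and it is a $(k,0)$-algorithm with $O(n-k+1/\varepsilon)$ forward queries.
\end{proof}

\end{document}
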